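\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\ve}{\varepsilon}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sj}{\mathbf S^{\mathfrak c}_{n,d}}
\newcommand{\cXi}{{}^{\mathfrak c}\Xi_{n,d}}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thrm}{Theorem}
\renewcommand{\thethrm}{\Alph{thrm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The tridiagonal multiplication formula]{A short proof of the tridiagonal multiplication formula for affine flag varieties of type $C$}
\author{Claude}
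\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fan and Li's formula for multiplication by a tridiagonal standard basis element in the convolution algebra of affine partial flags of type $C$. The lattice chains counted by a structure constant are sorted by their termwise intersection with a fixed chain. One recurrence counts the possible intersections, and each fiber is a product of sets of linear complements. The argument is the same for all rows and all ranks.
\end{abstract}

\maketitle

\section*{Introduction}

This article gives a new proof of the main theorem of Fan and Li \cite{FL19}. That theorem computes the product of a tridiagonal standard basis element with an arbitrary one in the Schur algebra $\Sj$ of affine type $C$. Our proof consists of one bijection and two elementary counts. Beyond the definition of $\Sj$, the only result quoted is MacMahon's formula for inversions of words.

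\subsection{Overview}
Beilinson, Lusztig and MacPherson \cite{BLM90} built quantum $\mathfrak{gl}_n$ out of explicit multiplication rules in convolution algebras of partial flags. The same method applies in finite types $B$ and $C$ \cite{BKLW18}. In the affine setting the Chevalley generators do not generate the Schur algebra in general. One needs a rule for all bidiagonal matrices in type $A$, found by Du and Fu \cite{DF15}, and for all tridiagonal matrices in type $C$.

The algebra $\Sj$ was introduced in \cite{FLLLWa}, and we know of two approaches to its tridiagonal rule. In the geometric one \cite{FL19}, the intermediate chain is chosen one lattice at a time. Each choice constrains the next, and the first lattice, the last lattice, the middle ones and the case $n=2$ are treated separately. This requires counts in type $A$, counts in type $C$, and duality statements for both. The algebraic approach \cite{FLLLWb} first proves a rule in the affine Hecke algebra and then sums it over coset representatives. Luo and Yu \cite{LY25} extended this approach to three parameters and showed that the formulas of \cite{FL19} and \cite{FLLLWb} are equivalent.

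\subsection{Main result}
The notation below is defined in Sections \ref{sec:rec}, \ref{sec:formula} and \ref{sec:std}.

\begin{thrm}[Theorem \ref{thm:std}; {\cite[Theorem 3.2]{FL19}}]\label{thm:A}
Let $A,B\in\Xi_{n,d}$, with $B$ tridiagonal and $\co(B)=\ro(A)$. Put $\alpha_i=b_{i,i+1}$. Then
\[
[B]*[A]=\sum_{S,T}v^{h_{S,T}}\,n(S,T)\qb{A_{S,T}}{S}_{\mathfrak b}[A_{S,T}],
\]
summed over the $S,T\in\Theta_n$ that satisfy \eqref{star}, $\ro(S)=\alpha$, $\ro(T)=\alpha^\#$, $A-T+\check T\in\Theta_n$ and $A_{S,T}\in\Xi_{n,d}$.
\end{thrm}

The statement printed in the arXiv version of \cite{FL19} has three slips, which are corrected here. Section \ref{sec:compare} lists them and shows by an example that each correction is needed.

A structure constant counts the chains $L''$ in given positions relative to two fixed chains $L$ and $L'$. We first choose \emph{all} the intersections $K_i=L_i\cap L''_i$, and call $K=(K_i)$ the core. The inclusions among the $L''_i$ and the isotropy conditions depend only on the core. Once it is fixed, $L''_0,\dots,L''_r$ are independent linear complements, which we count by lifting a basis. The cores are counted by changing one lattice by one dimension. Since every line is isotropic, the resulting recurrence is the same in the symplectic rows as in the others.

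Several ingredients have precedents. The statistics $S,T$ are those of Fan and Li. They also fiber a single subspace over its intersection and sum with a fixed one, and build isotropic subspaces line by line \cite[Proposition 2.8, Lemma 2.11]{FL19}. The refinement of a chain by a core and its dual is a geometric counterpart of the composition $\delta(B)$ in \cite{FLLLWb}. Our count of complements is in the spirit of the counts of matrices by pivots due to Solomon \cite{So90} and Haglund \cite{Ha98}. The simplification comes mainly from fibering the whole chain at once and from the uniform recurrence.

\subsection{The organization}
Section \ref{sec:rec} defines $\Sj$. Section \ref{sec:mult} states and proves the formula for characteristic functions of orbits. Section \ref{sec:three} rescales it to the standard basis and compares it with the printed one.

\section{Recollections on the convolution algebra}\label{sec:rec}

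The material of this section is from \cite{FLLLWa}, in the notation of \cite{FL19}.

\subsection{Lattice chains}
Fix $d,r\in\NN=\{0,1,\dots\}$ and put $n=2r+2$. For $a\in\ZZ$ and $b\in\NN$, let
\[
[a]=\frac{v^{2a}-1}{v^2-1},\qquad [b]!=[1]\cdots[b],\qquad
\qb ab=\frac{[a][a-1]\cdots[a-b+1]}{[b]!}.
\]
Let $V$ be a symplectic space of dimension $2d$ over $\Fq((\ve))$, and let $\fo=\Fq[[\ve]]$. We write $|W|$ for $\dim_{\Fq}W$. The dual of an $\fo$-lattice $X\subseteq V$ is $X^\#=\{x\in V\mid (x,X)\subseteq\fo\}$. Duality is an inclusion-reversing involution. It exchanges sums with intersections and preserves codimensions.

A \emph{chain} is a sequence of lattices $L=(L_i)_{i\in\ZZ}$ with
\[
L_i\subseteq L_{i+1},\qquad L_i=\ve L_{i+n},\qquad L_i^\#=L_{-i-1}.
\]
As $n\ge2$, we have $\ve L_{i+1}\subseteq L_{i-1}$. Hence every $\Fq$-subspace between $L_{i-1}$ and $L_{i+1}$ is a lattice. We use this without further comment.

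\subsection{Matrices}
Let $\Theta_n$ be the set of $\ZZ\times\ZZ$ matrices $A=(a_{ij})$ over $\NN$ with $a_{i+n,j+n}=a_{ij}$ and finitely supported rows. We write $A_i$ for row $i$, and $\ro(A)$, $\co(A)$ for the sequences of row and column sums. For a matrix $A$ and a sequence $x$, put
\[
\check A=(a_{i-1,j}),\qquad A^\circ=(a_{-i,-j}),\qquad x^J=(x_{-j}),\qquad x^\#=(x_{-j-1}).
\]
The matrix $E^{ij}$ has entry $1$ at each $(i+kn,j+kn)$, $k\in\ZZ$, and $0$ elsewhere. Put $E^{ij}_\theta=E^{ij}+E^{-i,-j}$.

Let $\cXi$ consist of the $A\in\Theta_n$ such that $A=A^\circ$, the entries $a_{00}$ and $a_{r+1,r+1}$ are even, and $\sum_{i=1}^n\ro(A)_i=2d$. A matrix $B\in\cXi$ is tridiagonal with $b_{i,i+1}=\alpha_i$ precisely when $B-\sum_{i=1}^n\alpha_iE_\theta^{i,i+1}$ is diagonal. In that case $b_{i,i-1}=\alpha_{-i}$.

The relative position $\pos(L,L')\in\cXi$ of two chains has $(i,j)$ entry
\[
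\bigl|(L_i\cap L'_j)/(L_{i-1}\cap L'_j+L_i\cap L'_{j-1})\bigr|.
\]
It identifies the set of $\mathrm{Sp}(V)$-orbits on pairs of chains with $\cXi$.

\subsection{The algebra $\Sj$}
The $\mathbb Q(v)$-algebra $\Sj$ has a basis $\{e_A\mid A\in\cXi\}$. The coefficient of $e_C$ in $e_B*e_A$ is the Laurent polynomial whose value at $v=\sqrt q$ is
\begin{equation}\label{const}
\#\{L''\mid \pos(L,L'')=B,\ \pos(L'',L')=A\},
\end{equation}
where $L,L'$ are any chains with $\pos(L,L')=C$. The standard basis is $[A]=v^{-d_A}e_A$, where
\begin{equation}\label{dA}
2d_A=\sum_{\substack{1\le i\le n\\ i\ge k,\ j<l}}a_{ij}a_{kl}
+\sum_{i\ge0>j}a_{ij}+\sum_{i\ge r+1>j}a_{ij}.
\end{equation}

\section{Multiplication by a tridiagonal element}\label{sec:mult}

\subsection{The formula}\label{sec:formula}
For $A,S,T\in\Theta_n$, put $A_{S,T}=A+S-T-(\check S-\check T)$. The pairs $(S,T)$ that occur will satisfy
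\begin{equation}\label{star}
s_{ij}+s_{-i-1,-j}=t_{ij}+t_{-i-1,-j}\qquad(i,j\in\ZZ).
\end{equation}
Each term of the formula has three factors. For finitely supported $s,t,u\in\NN^\ZZ$, let
\begin{gather}
n(s,t,u)=\sum_\sigma v^{2\kappa(\sigma)}\,
\frac{\prod_i[u_i]!}{\prod_{i,j}[\sigma_{ij}]!}\,
\prod_j\prod_{l=0}^{t_j-\sigma_{jj}-1}(v^{2s_j}-v^{2l}),\label{nstu}\\
\kappa(\sigma)=\sum_{j>l}t_js_l+\sum_j\sigma_{jj}s_j+\sum_{i>k,\ j<l}\sigma_{ij}\sigma_{kl}.\notag
\end{gather}
Here $\sigma$ ranges over the upper triangular matrices over $\NN$ with $\ro(\sigma)=u$ and $\co(\sigma)=t$. The first factor is
\[
n(S,T)=\prod_{i=0}^r n\bigl(S_i,T_i,(S_{-i-1})^J\bigr).
\]

Consider $\ZZ^2$ modulo $(i,j)\sim(i+n,j+n)\sim(-i,-j)$. A set of representatives is formed by $(0,0)$, $(-r-1,-r-1)$ and
\[
\mathcal J=\{(-r-1,j)\mid j>-r-1\}\sqcup\{(i,j)\mid -r\le i\le-1\}\sqcup\{(0,j)\mid j<0\}.
\]
For $C\in\cXi$, the second factor is
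\begin{equation}\label{bracket}
\qb CS_{\mathfrak c}=\prod_{(i,j)\in\mathcal J}\qb{c_{ij}}{s_{ij}}\qb{c_{ij}-s_{ij}}{s_{-i,-j}}
\prod_{i=0,-r-1}\ \prod_{k=0}^{s_{ii}-1}\frac{[c_{ii}-2k]}{[k+1]}.
\end{equation}
Its terms indexed by $\mathcal J$ have the form
\begin{equation}\label{trinomial}
\qb ca\qb{c-a}{b}=\frac{[c][c-1]\cdots[c-a-b+1]}{[a]!\,[b]!}.
\end{equation}

For periodic integer matrices $X,Y$ with finitely supported rows, put
\[
\langle X,Y\rangle=\sum_{i=1}^n\sum_{j>l}x_{ij}y_{il},\qquad
\delta(X)=\sum_{i=0,r+1}\ \sum_{j<i}x_{ij}.
\]
Note that $\langle X^\circ,Y^\circ\rangle=\langle Y,X\rangle$. The third factor is $v^{2\xi(C,S)}$, where
\begin{equation}\label{xi}
\xi(C,S)=\langle C-S,S\rangle-\tfrac12\langle S^\circ,S\rangle+\tfrac12\delta(S).
\end{equation}

\begin{thm}\label{thm:raw}
Let $A,B\in\cXi$, with $B$ tridiagonal and $\co(B)=\ro(A)$. Put $\alpha_i=b_{i,i+1}$. Then
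\begin{equation}\label{raw}
e_B*e_A=\sum_{S,T}v^{2\xi(A_{S,T},S)}\,n(S,T)\qb{A_{S,T}}{S}_{\mathfrak c}e_{A_{S,T}},
\end{equation}
summed over the $S,T\in\Theta_n$ that satisfy \eqref{star}, $\ro(S)=\alpha$, $\ro(T)=\alpha^\#$ and $A_{S,T}\in\cXi$.
\end{thm}

\begin{rem}\label{rem:extra}
The terms with $A-T+\check T\notin\Theta_n$ vanish. Indeed, this matrix equals $C-S+\check S$, where $C=A_{S,T}$. If it has a negative entry, then $s_{ij}>c_{ij}$ for some $(i,j)$, and $[0]$ occurs in the numerator of \eqref{bracket}.
\end{rem}

It suffices to prove \eqref{raw} at $v=\sqrt q$ for every $q$. We take $v^2=q$ for the rest of the section.

\subsection{Toward a proof I: counting complements}
A \emph{filtered space} is a finite-dimensional $\Fq$-space $W$ with an increasing sequence of subspaces $(W_j)_{j\in\ZZ}$, equal to $0$ for $j\ll0$ and to $W$ for $j\gg0$. Its \emph{type} is $\tp(W)=(|W_j/W_{j-1}|)_j$. Subspaces and quotients carry the induced filtrations. Let $\one_p$ be the sequence with $1$ in place $p$ and $0$ elsewhere. A line has type $\one_p$ when it lies in $W_p$ but not in $W_{p-1}$. So if $\tp(W)=x$, then
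\begin{equation}\label{lines}
\#\{\text{lines of type $\one_p$ in }W\}=q^{\sum_{j<p}x_j}[x_p].
\end{equation}

For a word $w$ in the alphabet $\ZZ$, let $\mathrm{inv}(w)$ be the number of pairs $b<a$ with $w_b>w_a$. MacMahon's formula \cite[Proposition 1.7.1]{St12} states that the sum of $q^{\mathrm{inv}(w)}$ over the words with $m_j$ letters equal to $j$, for each $j$, is $[\sum_jm_j]!/\prod_j[m_j]!$.

\begin{lem}\label{lem:compl}
Let $Q$ be a subspace of a filtered space $W$, with $\tp(Q)=s$ and $\tp(W/Q)=u$. Then $Q$ has exactly $n(s,t,u)$ complements of type $t$.
\end{lem}

\begin{proof}
Choose a basis $y_1,\dots,y_\ell$ of $W/Q$ and integers $i_1\le\dots\le i_\ell$ such that the image of $W_j$ is spanned by the $y_a$ with $i_a\le j$. Complements of $Q$ correspond bijectively to lifts $x_1,\dots,x_\ell\in W$ of this basis. Let $X_a$ be the span of $x_1,\dots,x_a$, and let $w_a$ be the least $j$ with $x_a\in X_{a-1}+W_j$. By induction on $a$,
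\begin{equation}\label{jump}
|X_a+W_j|-|W_j|=\#\{b\le a\mid w_b>j\}.
\end{equation}
The left side is $\sum_{l>j}\tp(X_a)_l$. So $X_\ell$ has type $t$ exactly when each letter $j$ occurs $t_j$ times in the word $w=w_1\cdots w_\ell$.

Suppose $x_1,\dots,x_{a-1}$ have been chosen. For $j<i_a$, no lift of $y_a$ lies in $X_{a-1}+W_j$. For $j\ge i_a$, the spaces $X_{a-1}+W_j$ and $W_j$ have the same image in $W/Q$, and it contains $y_a$. The lifts of $y_a$ in $X_{a-1}+W_j$ then form a coset of $Q\cap(X_{a-1}+W_j)$. By \eqref{jump}, this space has dimension $\sum_{l\le j}s_l+\#\{b<a\mid w_b>j\}$. Taking differences, the number of lifts with $w_a=j$ is
\[
q^{\sum_{l<j}s_l+\#\{b<a\,\mid\, w_b>j\}}\cdot
\begin{cases}
q^{s_j}&\text{if }j=i_a,\\
q^{s_j}-q^{\#\{b<a\,\mid\, w_b=j\}}&\text{if }j>i_a.
\end{cases}
\]

Fix a word $w$ with letter multiplicities $t$ and with $w_a\ge i_a$ for all $a$. Put $\sigma_{ij}=\#\{a\mid i_a=i,\ w_a=j\}$. Then $\sigma$ is one of the matrices in \eqref{nstu}. Among the places $a$ with $w_a=j$, the $t_j-\sigma_{jj}$ places with $i_a<j$ come first. Multiplying over $a$, we find that the number of complements with word $w$ is
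\[
q^{\mathrm{inv}(w)+\sum_{j>l}t_js_l+\sum_j\sigma_{jj}s_j}
\prod_j\prod_{l=0}^{t_j-\sigma_{jj}-1}(q^{s_j}-q^l).
\]
The words with a given $\sigma$ arise by rearranging the letters within each block $\{a\mid i_a=i\}$. The inversions between different blocks number $\sum_{i>k,\,j<l}\sigma_{ij}\sigma_{kl}$. By MacMahon's formula, the rearrangements of block $i$ contribute $[u_i]!/\prod_j[\sigma_{ij}]!$. This gives \eqref{nstu}.
\end{proof}

\subsection{Toward a proof II: counting cores}
Fix chains $L,L'$, and let $C=\pos(L,L')$. For lattices $X\subseteq Y$, filter $Y/X$ by the images of the $Y\cap L'_j$. By the modular law, this is compatible with passing to subspaces and quotients. Put $g(X)_j=|(X\cap L'_j)/(X\cap L'_{j-1})|$. Then
\begin{equation}\label{types}
\tp(Y/X)=g(Y)-g(X),\qquad \tp(X^\#/Y^\#)=\tp(Y/X)^J.
\end{equation}
The first identity holds because step $j$ of the filtration is $(Y\cap L'_j)/(X\cap L'_j)$. The second follows from the first and from
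\[
g(X^\#)_j=|(X+L'_{-j})/(X+L'_{-j-1})|=|L'_{-j}/L'_{-j-1}|-g(X)_{-j}.
\]
The definition of relative position gives the first identity below, and summing it gives the second:
\begin{equation}\label{rows}
C_i=g(L_i)-g(L_{i-1}),\qquad |L_i/(L_i\cap L'_j)|=\sum_{k\le i,\ l>j}c_{kl}.
\end{equation}

A \emph{core} is a sequence of lattices $K=(K_i)_{i\in\ZZ}$ with
\[
K_i=\ve K_{i+n},\qquad K_{-i}^\#\subseteq K_i\subseteq L_i.
\]
Its \emph{type} is the matrix $S\in\Theta_n$ with rows $S_i=\tp(L_i/K_i)$. By duality $L_{i-1}\subseteq K_{-i}^\#$, and \eqref{types} and \eqref{rows} give
\begin{equation}\label{layers}
\tp(K_{-i}^\#/L_{i-1})=(S_{-i})^J,\qquad \tp(K_i/K_{-i}^\#)=(C-S-S^\circ)_i.
\end{equation}

\begin{lem}\label{lem:core}
For every $S\in\Theta_n$, the number $N(S)$ of cores of type $S$ is $q^{\xi(C,S)}\qb CS_{\mathfrak c}$.
\end{lem}

\begin{proof}
For $S=0$ the only core is $L$, and the claim holds. We pass from $S$ to $S+E$, where $E=E^{ip}$. Put $M=(m_{kl})=C-S-S^\circ$. We count in two ways the pairs of cores $K'\subseteq K$ of types $S+E$ and $S$. In such a pair, $K_i/K'_i$ is a line of type $\one_p$, and $K'_k=K_k$ for $k\not\equiv i\pmod n$.

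Given $K'$, any line of type $\one_p$ in $L_i/K'_i$ defines a core $K$, because enlarging lattices shrinks their duals.

Given $K$, we must have $(K'_i)^\#\subseteq K'_{-i}\subseteq K_{-i}$. So $K'$ is determined by the line $(K'_i)^\#/K_i^\#$ of type $\one_{-p}$ in the space $K_{-i}/K_i^\#$, whose type is $(M_i)^J$. Every such line occurs. To see this, let it be spanned by the class of $x\in K_{-i}$. Put $x_k=\ve^ax$ if $k=i+an$, and $x_k=0$ if $k\not\equiv i\pmod n$. Define $K'$ by $(K'_k)^\#=K_k^\#+\fo x_k$. Then $K'$ is a core provided that
\[
\bigl(K_k^\#+\fo x_k,\ K_{-k}^\#+\fo x_{-k}\bigr)\subseteq\fo\qquad\text{for all }k.
\]
This holds because $K$ is a core, $x_k\in K_{-k}$ for all $k$, and $(x,x)=0$.

By \eqref{lines}, the two counts give
\[
N(S+E)\,q^{\sum_{j<p}s_{ij}}[s_{ip}+1]=N(S)\,q^{\sum_{j>p}m_{ij}}[m_{ip}].
\]
(If $N(S)=0$, there are no pairs and both sides vanish.) It remains to see that the claimed value obeys the same recurrence. By \eqref{trinomial}, replacing $S$ with $S+E$ multiplies \eqref{bracket} by $[m_{ip}]/[s_{ip}+1]$. For the exponent, we have $\langle E,E\rangle=0$ and $\langle E^\circ,S\rangle=\langle S^\circ,E\rangle$. Also $\langle E^\circ,E\rangle=\delta(E)$, since both are $1$ when $n\mid 2i$ and $p<i$, and both are $0$ otherwise. Hence
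\[
\xi(C,S+E)-\xi(C,S)=\langle M,E\rangle-\langle E,S\rangle
=\sum_{j>p}m_{ij}-\sum_{j<p}s_{ij}.\qedhere
\]
\end{proof}

\subsection{Step 1 of the proof: a bijection}
Let $Z$ be the set of chains $L''$ with $L_{i-1}\subseteq L''_i\subseteq L_{i+1}$ for all $i$.

\begin{lem}\label{lem:bij}
Setting $K_i=L_i\cap L''_i$ and $X_i=L''_i/K_i$ defines a bijection from $Z$ to the set of tuples $(K;X_0,\dots,X_r)$, where $K$ is a core and $X_i$ is a complement of $L_i/K_i$ in $K_{-i-1}^\#/K_i$.
\end{lem}

\begin{proof}
For $L''\in Z$, duality gives
\begin{equation}\label{diamond}
L_i\cap L''_i=K_i,\qquad L_i+L''_i=K_{-i-1}^\#
\end{equation}
for all $i$. So $X_i$ is a complement as stated. Also $K_{-i}^\#=L_{i-1}+L''_{i-1}\subseteq K_i$, so $K$ is a core.

Conversely, a tuple gives lattices $L''_0,\dots,L''_r$ satisfying \eqref{diamond}. The integers $i$ and $-i-1$, for $0\le i\le r$, represent each residue modulo $n$ exactly once. So these lattices extend uniquely to a sequence with $(L''_i)^\#=L''_{-i-1}$ and $L''_i=\ve L''_{i+n}$. The dual of \eqref{diamond} for $i$ is \eqref{diamond} for $-i-1$, so \eqref{diamond} holds for all $i$. Therefore
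\[
L_{i-1}+L''_{i-1}=K_{-i}^\#\subseteq K_i=L_i\cap L''_i,
\]
which shows that $L''$ is a chain and lies in $Z$.
\end{proof}

\subsection{Step 2 of the proof: the structure constant}
We compare the coefficients of $e_C$ in \eqref{raw}. Every pair $(S,T)$ in the sum has
\[
\ro(A_{S,T})_i=\co(B)_i+\alpha_i-\alpha_{-i-1}-\alpha_{i-1}+\alpha_{-i}=\ro(B)_i.
\]
So both coefficients vanish unless $\ro(C)=\ro(B)$, which we now assume.

For $S,T\in\Theta_n$, let $Z_{S,T}$ be the set of $L''\in Z$ with
\[
\tp(L_i/K_i)=S_i,\qquad\tp(L''_i/K_i)=T_i\qquad(i\in\ZZ).
\]
These sets partition $Z$. Let $L''\in Z_{S,T}$. By \eqref{types}, the quotients of $K_{-i-1}^\#$ by $L_i$ and by $L''_i$ have types $(S_{-i-1})^J$ and $(T_{-i-1})^J$. Computing $\tp(K_{-i-1}^\#/K_i)$ through $L_i$ and through $L''_i$ gives \eqref{star}. The isomorphism $L''_i/K_i\cong K_{-i-1}^\#/L_i$ gives $\ro(T)=\ro(S)^\#$. Moreover $g(L_i)-g(L''_i)=S_i-T_i$, so by \eqref{rows},
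\[
\pos(L'',L')=A\iff C=A_{S,T}.
\]

Next let $L''$ be any chain, put $B'=\pos(L,L'')$, and apply \eqref{rows} to the pair $(L,L'')$. It shows that $b'_{kl}=0$ for all $l\ge k+2$ if and only if $L_i\subseteq L''_{i+1}$ for all $i$. By $B'=(B')^\circ$ and duality, this says that $B'$ is tridiagonal if and only if $L''\in Z$. In that case $b'_{i,i+1}=|L_i/K_i|$. Now $\ro(B')=\ro(C)=\ro(B)$, and a tridiagonal matrix in $\cXi$ is determined by its row sums and its superdiagonal. Hence
\[
\pos(L,L'')=B\iff L''\in Z_{S,T}\text{ for some $S,T$ with }\ro(S)=\alpha.
\]

It follows that \eqref{const} is the sum of $\#Z_{S,T}$ over the pairs $(S,T)$ in \eqref{raw} with $A_{S,T}=C$. Fix such a pair. Given $S$, the rows $T_0,\dots,T_r$ determine $T$ through \eqref{star}. So Lemma \ref{lem:bij} identifies $Z_{S,T}$ with the set of tuples in which $K$ has type $S$ and each $X_i$ has type $T_i$. Lemma \ref{lem:core} counts the $K$. Lemma \ref{lem:compl}, with $W=K_{-i-1}^\#/K_i$ and $Q=L_i/K_i$, counts the $X_i$. Thus
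\[
\#Z_{S,T}=q^{\xi(C,S)}\qb CS_{\mathfrak c}\ \prod_{i=0}^r n\bigl(S_i,T_i,(S_{-i-1})^J\bigr).
\]
This proves Theorem \ref{thm:raw}.\qed

\section{The formula in the standard basis}\label{sec:three}

\subsection{Rescaling}\label{sec:std}
Theorem \ref{thm:A} uses the index set $\Xi_{n,d}=\cXi+E^{00}+E^{r+1,r+1}$. For $A\in\Xi_{n,d}$, let $\underline A=A-E^{00}-E^{r+1,r+1}$, and set
\[
[A]=[\underline A],\qquad d_A=d_{\underline A},\qquad
\qb AS_{\mathfrak b}=\qb{\underline A}{S}_{\mathfrak c}.
\]
Thus the $\mathfrak b$-bracket is \eqref{bracket} with $[c_{ii}-2k-1]$ in place of $[c_{ii}-2k]$.

\begin{thm}\label{thm:std}
The formula of Theorem \ref{thm:A} holds with
\begin{equation}\label{h}
h_{S,T}=d_C-d_A-d_B+2\xi(\underline C,S),\qquad C=A_{S,T}.
\end{equation}
Explicitly, $\xi$ is given by \eqref{xi}, and
\begin{align}
2(d_C-d_A)&=\langle S-T,\underline A+\underline C\rangle+\delta(S^\circ-T^\circ),\label{dCA}\\
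2d_B&=\sum_{i=1}^n\alpha_i(2\underline b_{ii}+\alpha_{-i}+\alpha_{-i-1})+\alpha_0+\alpha_{r+1}.\label{dB}
\end{align}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:raw} to $\underline A,\underline B$, and substitute $e_X=v^{d_X}[X]$. If $A-T+\check T\notin\Theta_n$, then also $\underline A-T+\check T\notin\Theta_n$, and the term vanishes by Remark \ref{rem:extra}. This proves the first assertion.

Equation \eqref{dB} is \eqref{dA} evaluated with $b_{i,i+1}=\alpha_i$ and $b_{i,i-1}=\alpha_{-i}$. For \eqref{dCA}, put $D=S-T$ and $G=C-A=D-\check D$. Condition \eqref{star} says that $\check D=-D^\circ$. Telescoping therefore gives
\[
\sum_{k\le i}G_{kl}=D_{il},\qquad \sum_{i\ge k}G_{ij}=(D^\circ)_{kj}.
\]
So, from $\underline A$ to $\underline C$, the last two sums in \eqref{dA} increase by $\delta(D^\circ)$ in total. Let $\beta(X,Y)=\sum x_{ij}y_{kl}$, with the range of the first sum in \eqref{dA}. By periodicity we may restrict $k$ instead of $i$ to $[1,n]$. The first sum then increases by
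\[
\beta(\underline C,G)+\beta(G,\underline A)
=\langle D,\underline C\rangle+\langle\underline A,D^\circ\rangle
=\langle D,\underline A+\underline C\rangle.\qedhere
\]
\end{proof}

\subsection{Comparison with the printed formula}\label{sec:compare}
We refer to the arXiv version of \cite{FL19}. For $A\in\cXi$ and $C=A_{S,T}$, the exponent used there is
\[
\xi^{\mathfrak c}_{A,S,T}=\langle C-S,S\rangle-\sum_{i=-r}^{-1}R_i
-\sum_{i=0,-r-1}\Bigl(R'_i+\sum_{j<i}\frac{s_{ij}(s_{ij}-1)}2\Bigr).
\]
Here $R_i=\sum_{j>l}s_{-i,-j}s_{il}$, and $R'_i$ is the part of $R_i$ with $j+l<2i$. We have $R_i=R_{-i}$ and $\sum_{i=-r-1}^rR_i=\langle S^\circ,S\rangle$. For $i=0,-r-1$, the involution $(j,l)\mapsto(2i-l,2i-j)$ preserves the terms of $R_i$, whence $R_i=2R'_i+\sum_{j<i}s_{ij}^2$. Therefore $\xi^{\mathfrak c}_{A,S,T}=\xi(C,S)$. The exponent $\xi^{\mathfrak b}_{A,S,T}$ of \cite{FL19} is the same number, written for the index set $\Xi_{n,d}$.

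The three corrections are as follows.
\begin{enumerate}
\item The last product in \eqref{nstu} is printed with upper limit $s_j-\sigma_{jj}-1$. The limit $t_j-\sigma_{jj}-1$ is the one obtained in the proof of \cite[Proposition 2.8]{FL19}.
\item The condition $\ro(T)=\alpha^\#$, which is correct in \cite[Theorem 2.2]{FL19}, appears as $\ro(T)=\alpha^J$ in \cite[Theorem 3.2]{FL19}.
\item The proof of \cite[Theorem 3.2]{FL19} obtains $h_{S,T}$ as \eqref{h}, but the expansion printed there differs from it. Equations \eqref{dCA} and \eqref{dB} replace that expansion.
\end{enumerate}
One example detects all three. Take $r=d=2$, and
\[
\underline B=2E_\theta^{12},\qquad \underline A=E_\theta^{21}+E_\theta^{22},\qquad
\underline C=E_\theta^{11}+E_\theta^{12}.
\]
Here $\pos(L,L'')=\underline B$ determines $L''$ from $L$. Since $d_B=0$ and $d_A=d_C=1$, we get $[B]*[A]=[C]$. The contributing pair is $S=E^{11}+E^{12}$, $T=E^{-2,-1}+E^{-2,-2}$. Taken one at a time, the printed version of (1) would give $n(S,T)=(v^2-1)^2$, that of (2) an empty sum, and that of (3) the exponent $-1$.

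\begin{thebibliography}{FLLLWb}

\bibitem[BKLW18]{BKLW18} H. Bao, J. Kujawa, Y. Li and W. Wang, \emph{Geometric Schur duality of classical type}, Transform. Groups \textbf{23} (2018), 329--389.

\bibitem[BLM90]{BLM90} A. Beilinson, G. Lusztig and R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. \textbf{61} (1990), 655--677.

\bibitem[DF15]{DF15} J. Du and Q. Fu, \emph{Quantum affine $\mathfrak{gl}_n$ via Hecke algebras}, Adv. Math. \textbf{282} (2015), 23--46.

\bibitem[FL19]{FL19} Z. Fan and Y. Li, \emph{Affine flag varieties and quantum symmetric pairs, II. Multiplication formula}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1701.06348. Numbering refers to the arXiv version.

\bibitem[FLLLWa]{FLLLWa} Z. Fan, C.-J. Lai, Y. Li, L. Luo and W. Wang, \emph{Affine flag varieties and quantum symmetric pairs}, Mem. Amer. Math. Soc. \textbf{265} (2020); arXiv:1602.04383.

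\bibitem[FLLLWb]{FLLLWb} Z. Fan, C.-J. Lai, Y. Li, L. Luo and W. Wang, \emph{Affine Hecke algebras and quantum symmetric pairs}, Mem. Amer. Math. Soc. \textbf{281} (2023); arXiv:1609.06199.

\bibitem[Ha98]{Ha98} J. Haglund, \emph{$q$-Rook polynomials and matrices over finite fields}, Adv. in Appl. Math. \textbf{20} (1998), 450--487.

\bibitem[LY25]{LY25} L. Luo and X. Yu, \emph{Affine quantum Schur algebras and $\imath$quantum groups with three parameters}, arXiv:2509.23559.

\bibitem[So90]{So90} L. Solomon, \emph{The Bruhat decomposition, Tits system and Iwahori ring for the monoid of matrices over a finite field}, Geom. Dedicata \textbf{36} (1990), 15--49.

\bibitem[St12]{St12} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol.~1, 2nd ed., Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
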